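# A short proof of Suzuki's crossing number inequality for two-bridge knot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the group of a two-bridge knot $K$ maps onto the group of a different knot $K'$, then $c(K)\ge 3c(K')$. Suzuki deduced this from the classification of epimorphisms between two-bridge knot groups. We give a short proof that does not assume the classification. An intermediate value argument replaces small cancellation theory, one covering space argument replaces the classification of strong inversions, and the factor 3 comes from folding the Farey tessellation three times.

## 1. Introduction

Knots are considered up to mirror image. We write $G(K)$ for the knot group and $c(K)$ for the crossing number.

**Theorem** (Suzuki [Su, Theorem 4.1]). *Let $K$ be a two-bridge knot and let $K'\ne K$ be any knot. If there is an epimorphism $G(K)\to G(K')$, then*
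$$c(K)\ge 3\,c(K').$$
*In particular, if $c(K)\le 8$, then $K'$ is trivial.*

### The known proof

The only earlier proof I know is Suzuki's. It starts from the theorem [ALSS, Theorem 8.1] that all epimorphisms between two-bridge knot groups arise from the construction of Ohtsuki, Riley and Sakuma [ORS]. That theorem combines three results:

1. Lee and Sakuma's determination of the null-homotopic simple loops on a two-bridge sphere. Its proof, by small cancellation theory, occupies the paper [LS].
2. Agol's classification of parabolic generating pairs. The proof in [ALSS] uses the isometry groups of two-bridge knot complements, lists all strong inversions, and eliminates the false candidates by homology computations. Agol's own proof, written up in [SS], uses non-positively curved cubings and quasi-fuchsian checkerboard surfaces.
3. The work of González-Acuña and Ramírez [GR] on torus knot targets.

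Suzuki then converts the signed continued fractions of [ORS] into positive ones by matrix identities and sums their entries.

### What is new

The theorem is unchanged; the contribution is its proof.

- Lemma 2 gives the hard direction of (1) by decreasing one real parameter until a trace vanishes.
- Lemma 5 gives what is needed from (2) and (3). In the hyperbolic case, the arc joining two generating meridians lifts to the axis of an involution of $S^3$, and that axis is unknotted. No symmetries are classified.
- Lemma 3, applied three times, replaces the continued fraction computation.

Several ideas are borrowed. Lemma 1 is from [ORS]. The growth of traces along the Farey tessellation is as in Bowditch [Bo]. The passage from the punctured torus to the four-punctured sphere is as in [ASWY]; see also [Ch]. The half-turn in Lemma 5, whose use was suggested by Boileau, and the double branched cover both appear in [ALSS].

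### Results used without proof

The first two are also used in [Su].

**(A)** If the group of a hyperbolic two-bridge knot maps onto the group of a nontrivial knot $K'$, then $K'$ is a two-bridge knot, and the epimorphism is induced by a proper map of nonzero degree between the complements [BBRW, Corollary 1.3]. (The proof in [BBRW] draws on earlier work, including [GR].)

**(B)** A reduced alternating diagram has the minimal number of crossings [Ka, Mu, Th].

The others are classical.

**(C)** A nontrivial two-bridge knot is hyperbolic or a torus knot $T(2,p)$ [Me]. No nontrivial surgery on it is simply connected [Ta].

**(D)** The fixed set of a nontrivial orientation-preserving PL involution of $S^3$ is empty or an unknotted circle (Smith; Waldhausen [Wa]).

**(E)** A two-string tangle whose double branched cover is a solid torus is trivial [Li].

## 2. Slopes

A *trivial tangle* is a copy of $(D^2,\text{two points})\times[-1,1]$. Its *tunnel* is the segment joining the two points in $D^2\times 0$. Its group is freely generated by a *standard pair*: two loops that start at the midpoint of the tunnel, follow it to its two ends, and encircle the strands there. We allow either order and any orientations. All these choices are related by homeomorphisms of the tangle, since a rotation exchanges the strands, and a half twist of one half of the ball about the tunnel inverts just one loop.

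We recall the usual description of two-bridge knots (see [LS, §2]). Let
$$S=(\mathbb R^2\setminus\mathbb Z^2)\big/(\mathbf v\sim\pm \mathbf v+2\mathbb Z^2)$$
be the four-punctured sphere. A line of slope $s\in\mathbb Q\cup\{\infty\}$ missing $\mathbb Z^2$ projects to a simple loop $\alpha_s$ in $S$. Let $R_s$ be the trivial tangle bounded by $S$ in which $\alpha_s$ bounds a disc separating the strands. Its group is $\pi_1S/\langle\!\langle\alpha_s\rangle\!\rangle$. The two-bridge link $K(r)=R_\infty\cup R_r$ has group
$$G(r)=\pi_1S/\langle\!\langle\alpha_\infty,\alpha_r\rangle\!\rangle .$$
It is a knot when $r$ has odd denominator, and the unknot when $r\in\mathbb Z$. Also $K(\pm r+k)=K(r)$ for $k\in\mathbb Z$. The group $GL_2(\mathbb Z)$ acts compatibly on $S$, on slopes and on the Farey tessellation. We call this action *changing coordinates*.

A *Farey interval* is an interval $[u,v]$ whose endpoints span a Farey edge. The two triangles on this edge have third vertices $m\in(u,v)$, the *mediant*, and $m'\notin[u,v]$, the *outer vertex*. The *halves* $[u,m]$ and $[m,v]$ are Farey intervals, with outer vertices $v$ and $u$ respectively. The outer vertex of $[0,1]$ is $\infty$.

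Put $d(s,s)=0$, and for distinct slopes put
$$d(s,t)=1+\#\{\text{Farey edges strictly separating } s \text{ from } t\}.$$

**Until the end of §4, fix a rational $r\in(0,1)$.** The edges separating $\infty$ from $r$ correspond to the Farey intervals with $r$ in their interior:
$$[0,1]=[u_1,v_1]\supset[u_2,v_2]\supset\dots\supset[u_n,v_n].$$
Each is a half of the preceding one, and $r$ is the mediant of the last. By the Euclidean algorithm, $n+1$ is the sum of the entries of the positive continued fraction of $r$. This sum is the number of crossings in the usual reduced alternating diagram. So, for nontrivial two-bridge knots, (B) gives
$$c(K(r))=d(\infty,r).\tag{1}$$
Both sides are unchanged by adding an integer to $r$.

We study the set
$$Z=\{s:\ \alpha_s \text{ is trivial in } G(r)\},$$
which contains $\infty$ and $r$.

**Lemma 1** ([ORS]). *Reflection in a Farey edge with an endpoint $z\in Z$ preserves $Z$.*

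*Proof.* The group $G(r)$ is a quotient of the group of $R_z$. Change coordinates so that $z=\infty$ and the edge joins $\infty$ to $0$. The reflection is then $s\mapsto -s$, and is induced by the map $(\xi,\eta)\mapsto(\xi,1-\eta)$ of $S$. This map extends over $R_\infty=(D^2,\text{two points})\times[-1,1]$ as the reflection of the last factor, which acts trivially on the group of the tangle. Hence $\alpha_s$ and $\alpha_{-s}$ are conjugate in that group, up to inversion. ∎

## 3. Locating the trivial loops

**Lemma 2.** *Every $s\in Z\cap[0,1]$ satisfies $u_n<s<v_n$.*

*Proof.* The coordinate change $s\mapsto1-s$ exchanges left and right, so it suffices to show that $Z$ misses $[v_n,1]$. We find one representation of $G(r)$ in which all these loops survive.

**Step 1: a family of representations.** Let $\Sigma=(\mathbb R^2\setminus\mathbb Z^2)/\mathbb Z^2$ be the punctured torus, and let $w_s$ be its simple loop of slope $s$. Both $\Sigma$ and $S$ cover the orbifold $O=\Sigma/\pm1$. A line of slope $q/p$ closes up after $(p,q)$ in $\Sigma$ and after $(2p,2q)$ in $S$. Thus, up to conjugacy and inversion,
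$$\alpha_s=w_s^2\quad\text{in }\pi_1O .$$
With base point $(0,\frac12)$, the group $\pi_1\Sigma$ is free on $w_0,w_1$, and $\pi_1O$ is obtained by adjoining an involution that inverts both.

Given a real number $x$, choose symmetric matrices $A,B\in SL_2(\mathbb C)$ with
$$\operatorname{tr}A=x,\qquad\operatorname{tr}B=3,\qquad\operatorname{tr}A^{-1}B=0.$$
(Take $B$ diagonal. The trace conditions determine the diagonal of $A$, and its off-diagonal entry is chosen to give determinant 1.) Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ inverts every symmetric matrix in $SL_2(\mathbb C)$. So $w_0\mapsto A$, $w_1\mapsto B$ extends to a homomorphism $\rho:\pi_1O\to PSL_2(\mathbb C)$.

Let $f(s)$ be the trace of the word $w_s(A,B)$, so that $f(\infty)=0$, $f(0)=x$ and $f(1)=3$. For every Farey interval $[u,v]$, the standard trace identities give
$$f(m)+f(m')=f(u)f(v),\tag{2}$$
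$$f(u)^2+f(v)^2-f(m)f(m')=x^2+9.\tag{3}$$
Both sides of (3) equal $\operatorname{tr}[A,B]+2$. By (2), each $f(s)$ is a real polynomial in $x$.

Call a slope $s$ *big* if $f(s)>2$. Then $\rho(\alpha_s)\neq1$ if $s$ is big, while $\rho(\alpha_s)=1$ if $f(s)=0$. It therefore suffices to find $x$ such that $f(r)=0$ and every slope in $[v_n,1]$ is big.

**Step 2: growth.** Call a Farey interval $[u,v]$ *expanding* if $u$ and $v$ are big and $f(m')\le\max(f(u),f(v))$. In that case (2) gives $f(m)>\max(f(u),f(v))$, so both halves are expanding. By induction, every slope in an expanding interval is big.

**Step 3: the choice of $x$.** Let $P=\{u_1,v_1,\dots,u_n,v_n,r\}$. For $x=3$ the interval $[0,1]$ is expanding, so $f>0$ on $P$. Decrease $x$ until $f$ first vanishes at some point of $P$. This does happen, because $f(0)=x$. Fix this value of $x$. By continuity, $f\ge0$ on $P\cup\{\infty\}$, a set that contains the mediant and outer vertex of every $[u_i,v_i]$.

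If $f$ vanishes at an endpoint of $[u_i,v_i]$, then (2) and nonnegativity force it to vanish at the mediant. The mediant is either $r$ or an endpoint of the next interval. Hence $f(r)=0$.

**Step 4: the right endpoints are big.** By (3), $f(u_i)^2+f(v_i)^2\ge9$, so each $[u_i,v_i]$ has a big endpoint.

None has two. Otherwise, consider the first that does. Its outer vertex is not big, being either $\infty$ or the discarded endpoint of the preceding interval. So the interval is expanding, which contradicts $f(r)=0$.

Thus each $[u_i,v_i]$ has exactly one big endpoint. Now $v_1=1$ is big, and consecutive intervals share their left or their right endpoint. So every $v_i$ is big and no $u_i$ is.

Whenever $v_{i+1}\neq v_i$, the Farey interval $[v_{i+1},v_i]$ has outer vertex $u_i$ and is therefore expanding. These intervals, together with the big slope $1$, cover $[v_n,1]$. ∎

For example, if $r=2/5$ then $f(1/2)=3x$, $f(1/3)=3x^2-3$ and $f(2/5)=x(9x^2-10)$. The descent stops at $x=\sqrt{10}/3$, where $f(1/2)=\sqrt{10}$ and $[1/2,1]$ is expanding.

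## 4. Folding three times

Put $c=d(\infty,r)$.

**Lemma 3.** *Let $\{z,z'\}=\{\infty,r\}$ and $s\in Z\setminus\{z\}$. Some product of reflections in Farey edges at $z$ takes $s$ to a slope $t\in Z$ with*
$$d(z,s)\ge c+d(z',t).$$

*Proof.* The definition of $Z$ is symmetric in $\infty$ and $r$. So we may change coordinates to make $z=\infty$ and $z'\in(0,1)$, and rename $z'$ as $r$.

Reflections in the vertical edges take $s$ to some $t\in[0,1]$, with $d(\infty,t)=d(\infty,s)$. By Lemmas 1 and 2, $t\in Z$ and $u_n<t<v_n$. If $t=r$ we are done. Otherwise $t$ is interior to one half $I$ of $[u_n,v_n]$, and the following distinct edges separate $\infty$ from $t$:

- the $c-1$ edges of the intervals $[u_i,v_i]$;
- the edge of $I$;
- the $d(r,t)-1$ edges separating $r$ from $t$. These cannot cross the edge of $I$, so they span proper subintervals of $I$ containing $t$.

Adding these numbers gives $d(\infty,t)\ge c+d(r,t)$. ∎

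**Proposition 4.** *If $s\in Z$ has odd denominator and $K(s)\neq K(r)$, then $d(\infty,s)\ge3c$.*

*Proof.* Apply Lemma 3 to $s$ with $z=\infty$, obtaining $s_1$. Since $s_1\in\pm s+2\mathbb Z$ and $K(s)\ne K(r)$, we have $s_1\ne r$. So we can apply the lemma to $s_1$ with $z=r$, obtaining $s_2$.

The matrix of a reflection in a Farey edge is conjugate in $GL_2(\mathbb Z)$ to $\operatorname{diag}(1,-1)$, and hence is the identity modulo 2. Thus $s_2$ has odd denominator, and $s_2\ne\infty=1/0$. The lemma applies a third time, to $s_2$ with $z=\infty$, and
$$d(\infty,s)\ \ge\ c+d(r,s_1)\ \ge\ 2c+d(\infty,s_2)\ \ge\ 3c.\qquad∎$$

*Remark.* Repeated folding must terminate, since $d$ decreases. So $Z$ is exactly the orbit of $\{\infty,r\}$ under the group generated by reflections in the edges at $\infty$ and at $r$. This recovers [LS, Main Theorem 2.3] for non-integral $r$, including links.

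## 5. Generating pairs of meridians

**Lemma 5.** *Let $K'$ be a nontrivial two-bridge knot, and let $a,b$ be meridians that generate $G=G(K')$. Then $(S^3,K')$ is a union of two trivial tangles, one of which has standard pair $(a,b)$, up to simultaneous conjugation.*

*Proof.* By (C) there are two cases.

**Hyperbolic case.** Regard $G$ as a Kleinian group. Then $a$ and $b$ are parabolic, with distinct fixed points. The half-turn about the geodesic $\ell$ joining these points inverts $a$ and $b$, so it normalizes $G$. The induced involution of $S^3\setminus K'$ acts as $-1$ on the cusp torus. It therefore extends to an orientation-preserving involution $h$ of $S^3$ reversing $K'$.

The fixed circle of $h$ is cut by $K'$ into two arcs, and $\ell$ projects onto the interior of one of them, $\tau$. A small ball neighbourhood $N$ of $\tau$ is a trivial tangle with tunnel $\tau$. Its standard pair consists of the meridians fixing the ends of $\ell$, namely $a$ and $b$. We must show that the complementary tangle is trivial.

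Let $\pi:L\to S^3$ be the double cover branched over $K'$; it is a lens space. The group $\pi_1L$ is the even subgroup of $G/\langle\!\langle a^2,b^2\rangle\!\rangle$, so it is generated by $ab$. This element is represented by the circle $C=\pi^{-1}(\tau)$, the core of the solid torus $\pi^{-1}(N)$. Hence the preimage $\widetilde C$ of $C$ in the universal cover $\widetilde L=S^3$ is connected.

Lift $h$ to $L$ and then to $\widetilde L$, each time fixing a point above the interior of $\tau$. The first lift is an involution fixing $C$ pointwise. Since $\widetilde C$ is connected, the second is an involution fixing $\widetilde C$ pointwise. By (D), $\widetilde C$ is unknotted.

Thus the exterior of $C$ in $L$ is finitely covered by a solid torus. It is therefore irreducible with compressible torus boundary, and so is itself a solid torus. It is also the double branched cover of the tangle complementary to $N$. By (E), that tangle is trivial.

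**Torus case.** Let $K'=T(2,p)$ with $p=2k+1$. Then $G=\langle X,Y\mid X^2=Y^p\rangle$, and the usual two-bridge decomposition has standard pair
$$a_0=Y^{-k}X,\qquad b_0=XY^{-k}=Xa_0X^{-1}.$$
After inversions, we may assume that $a$ and $b$ are conjugate to $a_0$.

Work modulo the centre. The quotient $\mathbb Z_2*\mathbb Z_p$ acts on its Bass–Serre tree, freely on edges. Let $e$ be the edge joining the vertices fixed by $X$ and $Y$. The axis of $a_0$ consists of the edges $a_0^je$ and $a_0^jXe$, for $j\in\mathbb Z$. Consequently $a_0$ and $b_0$ are the only conjugates of $a_0$ whose axes contain $e$.

The axes of $a$ and $b$ share an edge. Otherwise they would generate a free group by ping-pong, whereas $\mathbb Z_2*\mathbb Z_p$ has torsion. Conjugate so that the shared edge is $e$. Since the quotient is not cyclic, $\{a,b\}=\{a_0,b_0\}$ modulo the centre. The centre injects into $H_1(G)$, where all four elements have the same class, so the equality holds in $G$. ∎

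## 6. Proof of the theorem

Let $\varphi:G(K)\to G(K')$ be an epimorphism. We may assume that $K'$ is nontrivial, and then so is $K$.

Suppose first that $K=T(2,p)$. We repeat the argument of [SW, Proposition 2.4]. The centre of $G(K)$ survives in homology, so $G(K')$ has nontrivial centre, and $K'$ is a torus knot $T(k,l)$ by [BZ]. Modulo centres, $\mathbb Z_2*\mathbb Z_p$ maps onto $\mathbb Z_k*\mathbb Z_l$. Each finite factor maps into a conjugate of a factor, so abelianizing shows that $K'=T(2,p')$ with $p'\mid p$. As $p$ is odd and $p'\neq p$, we get $c(K)=p\ge3p'=3c(K')$.

Now let $K=K(s)$ be hyperbolic. By (A), $K'$ is a two-bridge knot and $\varphi$ sends a meridian to a peripheral element. This element generates homology, so it is conjugate to $\mu^{\pm1}\lambda^j$, where $\mu,\lambda$ are a meridian and longitude of $K'$. It also normally generates $G(K')$, so $j=0$ by (C). Therefore $\varphi$ takes a standard pair of $R_\infty$ to a pair of meridians $(a,b)$ generating $G(K')$.

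By Lemma 5, after a conjugation, $(a,b)$ is a standard pair of one tangle $N$ in a two-bridge decomposition of $K'$. Identify $N$ with $R_\infty$ by a homeomorphism matching the standard pairs. The complementary tangle becomes $R_r$ for some non-integral rational $r$, and $\varphi:G(s)\to G(r)$ is induced by the identity of $\pi_1S$. Changing coordinates to add the same integer to $r$ and $s$, we may assume $0<r<1$.

The loop $\alpha_s$ is trivial in $G(s)$, hence in $G(r)$, so $s\in Z$. Proposition 4 and (1) give
$$c(K)=d(\infty,s)\ \ge\ 3\,d(\infty,r)=3\,c(K').$$
Finally, a nontrivial knot has at least three crossings, so $c(K)\le8$ forces $K'$ to be trivial. ∎
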